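# The Extended Character Ring of sl(n) and the Integrable Fusion Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furlan, Ganchev and Petkova extended the character ring of $sl(3)$ inside the group ring of the extended affine Weyl group. They identified the structure constants of the extension with tensor product multiplicities, and those of its quantisation at shifted level $3/p$ with integrable fusion multiplicities at shifted level $3p$. We prove that for every $n$ and every $p$ the corresponding $sl(n)$ constants lie between zero and these multiplicities. This includes an inequality for weight multiplicities proposed by Furlan and Petkova. Equality fails for every $n\ge4$: along regular rays the generalised weight diagrams retain asymptotically the fraction $\prod_{d=2}^n(d/n)^{d-2}$ of the predicted multiplicities.

## 1. Introduction

This paper compares two families of fusion coefficients for $\widehat{sl}(n)_k$: those proposed for the admissible representations at $k+n=n/p$, and those of the integrable representations at $k+n=np$.

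For $n=3$, Furlan, Ganchev and Petkova [8] constructed formal characters $\chi_y=\sum_z m^y_z\,z$ in the group ring of the affine Weyl group $W$. They are labelled by a 'dominant chamber' $\mathcal W\subset W$, they commute, and they multiply by a Weyl–Steinberg rule,
$$\chi_x\chi_y=\sum_{z\in\mathcal W}N^z_{x,y}\,\chi_z,\qquad N^z_{x,y}=\sum_{w\in\overline W}\det(w)\,m^x_{zwy^{-1}}. \tag{1.1}$$
Replacing the finite Weyl group $\overline W$ by an affine group $W^{[p]}$, and the chamber by an alcove $\mathcal W_p$, gives the numbers
$${}^{(p)}N^z_{x,y}=\sum_{w\in W^{[p]}}\det(w)\,m^x_{zwy^{-1}}, \tag{1.2}$$
proposed in [7] as the admissible fusion multiplicities. Using a map $\iota$ from $W$ to the root lattice, it is shown in [8] that for $n=3$
$$m^y_z=\bar m^{\iota(y)}_{\iota(z)},\qquad N^z_{x,y}=\bar N^{\iota(z)}_{\iota(x)\,\iota(y)},\qquad {}^{(p)}N^z_{x,y}={}^{(np)}\bar N^{\iota(z)}_{\iota(x)\,\iota(y)}. \tag{1.3}$$
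The barred numbers are the weight multiplicities of $sl(n)$, its tensor product multiplicities, and the integrable fusion multiplicities at shifted level $np$.

The last identity was expected in [8] to hold for all $n$. Furlan and Petkova [9], [10] then constructed the ring for $n=4$ and found that the first two identities fail there. Their examples suggested that $0\le m^y_z\le\bar m^{\iota(y)}_{\iota(z)}$ in general, but neither inequality is proved in those papers. The characters for arbitrary $n$ are defined in section 3, and our result is the following.

**Theorem.** *Let $n\ge2$.*

*(i) For $y\in\mathcal W$ and $z\in W$ one has $0\le m^y_z\le\bar m^{\iota(y)}_{\iota(z)}$.*

*(ii) For $x,y,z\in\mathcal W$ one has $0\le N^z_{x,y}\le\bar N^{\iota(z)}_{\iota(x)\,\iota(y)}$.*

*(iii) For every integer $p\ge2$ and all $x,y,z\in\mathcal W_p$,*
$$0\le{}^{(p)}N^z_{x,y}\le{}^{(np)}\bar N^{\iota(z)}_{\iota(x)\,\iota(y)}. \tag{1.4}$$

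*(iv) Let $\mu$ be a regular dominant element of the root lattice, and let $y$ be the translation $t_{-a\mu}$. Then*
$$\lim_{a\to\infty}\ \sum_{z\in W}m^y_z\Big/\sum_{z\in W}\bar m^{\iota(y)}_{\iota(z)}=\prod_{d=2}^n\Big(\frac dn\Big)^{d-2}.$$
*Hence for every $n\ge4$ each identity in (1.3) fails for some labels, the last one for all large $p$.*

The upper bounds are the main point. We take (1.2) as a definition and do not discuss its interpretation through conformal blocks.

The proof attaches to $x,y,z$ a Lagrangian cycle in the cotangent bundle of the stack of vector bundles on $\mathbb P^1$ with three flags. The multiplicity of the zero section in this cycle is ${}^{(p)}N$ (section 4). The cycle is effective because it comes from a perverse sheaf (section 5). In sections 6 and 7 we construct a linear functional which equals $1$ on the zero section, is nonnegative on the other components, and takes the value ${}^{(np)}\bar N$ on the whole cycle.

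Several ingredients come from elsewhere.

- The generators of the ring are coefficients of an XXX transfer matrix, cf. [20]. Their leading terms and the triangularity in section 3 appear in Lam's work [16].
- Section 4 uses the operators found for Chern classes of Schubert cells by Aluffi and Mihalcea [1].
- Section 5 is a geometric form of the Kac–Wakimoto character formula, cf. [15]. It uses intertwining functors [4] as in [18].
- Section 6 follows ideas of [11] and [14].
- Quot schemes were used to bound a number of flat connections, in rank two and positive characteristic, in [12].

## 2. Preliminaries.

Let $Q\subset\mathbb Z^n$ be the root lattice. Let $\hat W$ be the group of bijections $w$ of $\mathbb Z$ with $w(i+n)=w(i)+n$. It contains the reflections $w_j$, $j\in\mathbb Z/n$, exchanging $j$ and $j+1$, the rotation $\gamma(i)=i+1$, and the translations $t_\nu(i)=i+n\nu_i$, $\nu\in\mathbb Z^n$. We have
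$$\overline W=\langle w_1,\dots,w_{n-1}\rangle,\qquad W=\overline W\ltimes t_Q,\qquad \hat W=W\rtimes\langle\gamma\rangle.$$
The extended affine Weyl group of [8] is $\hat W/\langle\gamma^n\rangle$.

An inversion of $w$ is a pair $a<b$ with $w(a)>w(b)$, taken up to a simultaneous shift by $n$. The length $\ell(w)$ counts the inversions, and $\det(w)=(-1)^{\ell(w)}$.

In this notation $\iota(w)=(i-w(i))_{i=1}^n$, read as a weight of $sl(n)$. The automorphism $w^*(i)=n+1-w(n+1-i)$ corresponds under $\iota$ to conjugation of weights. With the dot denoting the shifted action,
$$\iota(zw)=w^{-1}\cdot\iota(z)\quad(w\in\overline W),\qquad \iota(zt_{-\nu})=\iota(z)+n\nu. \tag{2.1}$$

The chambers and the alcove are
$$\hat{\mathcal W}=\{y\in\hat W\mid y(1)<\dots<y(n)\},\qquad\mathcal W=\hat{\mathcal W}\cap W,\qquad\mathcal W_p=\{y\in\mathcal W\mid y(n)<y(1)+np\}.$$
Thus $\mathcal W_p$ consists of the $y\in W$ for which $\iota(y)$ is integrable at shifted level $np$. It is a fundamental domain for the right action of $W^{[p]}=\overline W\ltimes t_{pQ}$. This group is generated by $\overline W$ and the reflection $w_{[p]}$ exchanging $n$ and $1+np$.

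A *word* is a sequence $\lambda:\mathbb Z\to\mathbb Z$ with $\lambda_{i+n}=\lambda_i+1$. The group $\hat W$ acts on words by $(w\lambda)_i=\lambda_{w^{-1}(i)}$. The word $o$ with $o_1=\dots=o_n=0$ has stabiliser $\overline W$.

**Lemma 2.1.** *Every $y\in\mathcal W_p$ is reached from $1$ by steps $y'\mapsto w_jy'$ inside $\mathcal W_p$ such that, for $\lambda=y'o$, the number $\lambda_{j+1}-\lambda_j$ is positive and not divisible by $p$.*

*Proof:* An element of $W$ lies in $\mathcal W_p$ exactly when none of its inversions $(a,b)$ has $o_a\equiv o_b \pmod p$. Read a reduced expression of $y$ from the right. Each step adds one inversion $(a,b)$ of $y$, and $\lambda_{j+1}-\lambda_j=o_b-o_a\ge0$. □

Let $\bar N(\mu_1,\mu_2,\mu_3)$ be the number of invariants in a triple tensor product of irreducible $sl(n)$ modules. Extend it to all weights so that it is skew under the shifted action of $\overline W$ in each argument. For weights integrable at shifted level $h$, the Kac–Walton formula [23] reads
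$${}^{(h)}\bar N^{\mu_3^*}_{\mu_1\,\mu_2}=\sum_{\beta\in Q}\bar N(\mu_1,\mu_2,\mu_3+h\beta). \tag{2.2}$$

Finally let $M$ be the $\mathbb Z[\hat W]$-module induced from the character $\det$ of $\overline W$, with generator $e$. The vectors $ye$, $y\in\hat{\mathcal W}$, form a basis, orthonormal for an invariant scalar product $\langle\ ,\ \rangle$. In the basis $t_\nu e$ the module is a ring of Laurent polynomials, on which $\overline W$ permutes the variables up to an overall sign. Distinct automorphisms of a field are linearly independent, so $M$ is faithful.

## 3. Characters.

View a nonempty set $S\subset\mathbb Z/n$ as a periodic subset of $\mathbb Z$. Let $c_S\in\hat W$ send each element of $S$ to the next larger one and fix all other integers. Put
$$T_k=\sum_{|S|=k}c_S,\qquad 1\le k\le n.$$
In particular $T_n=\gamma$ and $T_{n-1}=(w_0+\dots+w_{n-1})\gamma$. Let $\hat{\mathfrak W}\subset\mathbb Z[\hat W]$ be the ring generated by the $T_k$ and $\gamma^{-1}$.

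Let $R$ be a commutative ring, $U$ an $R$-module, and $u(\zeta)\in R[[\zeta]]$ an invertible series. Let $\sigma_j$ exchange the variables $\xi_j$ and $\xi_{j+1}$. The formulae
$$w_j=\sigma_j+\frac{1-\sigma_j}{\xi_j-\xi_{j+1}}\quad(1\le j<n),\qquad\gamma=u(\xi_1)\,\sigma_1\cdots\sigma_{n-1} \tag{3.1}$$
define an action of $\hat W$ on $U[[\xi_1,\dots,\xi_n]]$. Indeed the $w_j$ are the standard Demazure–Lusztig operators for $\overline W$, one has $\gamma w_j\gamma^{-1}=w_{j+1}$ for $j\le n-2$, and $\gamma^n=\prod_iu(\xi_i)$ is central.

**Lemma 3.1.** *For every $f\in U[[\xi_1,\dots,\xi_n]]$,*
$$\sum_{k=1}^n\zeta^{n-k}\,(T_kf)(0)\equiv u(\zeta)(1+\zeta)^nf(0)\pmod{\zeta^n}.$$

*Proof:* Consider the operator
$$T(\zeta)=\sum_S\ \prod_{j\notin S}(\zeta-\xi_j)\ c_S,$$
with the coefficients written on the left. It has degree less than $n$ in $\zeta$.

For $J\subset\{1,\dots,n-1\}$ let $w_J$ be the product of the $w_j$, $j\in J$, in decreasing order. If $S$ is the complement of $J$, then $c_S=w_J\gamma$. Hence $T(\xi_n)=A_n\gamma$, where
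$$A_i=\sum_{J\subset\{1,\dots,i-1\}}\ \prod_{j\in J}(\xi_i-\xi_j)\ w_J.$$
By (3.1), $1+(\xi_i-\xi_{i-1})w_{i-1}=(1+\xi_i-\xi_{i-1})\sigma_{i-1}$. Therefore $A_i=(1+\xi_i-\xi_{i-1})\sigma_{i-1}A_{i-1}$. This gives
$$T(\xi_i)=u(\xi_i)\prod_{j=1}^n(1+\xi_i-\xi_j)$$
for $i=n$, and conjugation by $\gamma$ gives it for all $i$. By interpolation, $T(\zeta)$ is multiplication by the remainder of $u(\zeta)\prod_j(1+\zeta-\xi_j)$ on division by $\prod_j(\zeta-\xi_j)$. Now put $\xi=0$. □

The polynomial $\Delta=\prod_{i<j}(1-\xi_i+\xi_j)$ satisfies $w_j\Delta=-\Delta$ for $1\le j<n$.

**Proposition 3.2.** *The ring $\hat{\mathfrak W}$ is commutative and contains the centre of $\mathbb Z[\hat W]$, hence the ordinary characters. For each $y\in\hat W$ it contains a unique element $\chi_y$ with $\chi_ye=ye$. Explicitly,*
$$\chi_y=(y\Delta)(0)\quad\text{for}\quad u(\zeta)=(1+\zeta)^{-n}\sum_k\zeta^{n-k}T_k. \tag{3.2}$$

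*Proof:* Define the code of $w\in\hat W$ by $k_j(w)=\#\{i<j\mid w(i)>w(j)\}$, $j\in\mathbb Z/n$. One has $w(j)>w(j+1)$ exactly when $k_j<k_{j+1}$. In that case passing to $ww_j$ replaces $(k_j,k_{j+1})$ by $(k_{j+1}-1,k_j)$. By induction on the length, the code determines $w$ up to a left factor $\gamma^a$. On $\hat{\mathcal W}$ it satisfies $k_1\ge\dots\ge k_n=0$. Order the codes first by their sum and then lexicographically.

Let $y\in\hat{\mathcal W}$ and $|S|=n-r$. The element $c_S$ has $r$ inversions, pairing each $j\notin S$ with the preceding element of $S$. Write $c_Sye=\pm ze$ with $z\in\hat{\mathcal W}$. Then either $\ell(z)<\ell(y)+r$, or $z=c_Sy$ and its code is that of $y$ increased by $1$ on $J=\{j\mid y(j)\notin S\}$.

The second case occurs for $J=\{1,\dots,r\}$. Indeed $c_Sy$ is then increasing on $1,\dots,n$. The lengths add, because $j\le r$, $i>j$ and $y(i)\in S$ imply $y(i)\ge y(r+1)>y(j)$. Thus the leading term of $T_{n-r}ye$ has coefficient $1$, and its code is that of $y$ plus $(1^r,0^{n-r})$. By triangularity the vectors $T_1^{a_1}\cdots T_{n-1}^{a_{n-1}}\gamma^ae$ span $M$.

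Take $R=U=\mathbb Z[\tau_1,\dots,\tau_{n-1},\tau_n^{\pm1}]$ and $u=(1+\zeta)^{-n}\sum_k\zeta^{n-k}\tau_k$. By Lemma 3.1 the map $M\to R$, $ye\mapsto(y\Delta)(0)$, intertwines $T_k$ with multiplication by $\tau_k$. It sends our spanning set to the monomial basis, so it is bijective. Since $M$ is faithful, the $T_k$ commute, $b\mapsto be$ is a bijection $\hat{\mathfrak W}\to M$, and (3.2) holds.

If $b$ is central, choose $b'\in\hat{\mathfrak W}$ with $b'e=be$. Then $b-b'$ annihilates $\hat{\mathfrak W}e=M$, so $b=b'$. □

Write $\chi_y=\sum_zm^y_z\,z$. For $y\in W$ only elements $z\in W$ occur, because each $T_k$ is supported on $W\gamma$. Applying both sides to $e$ gives
$$\chi_{yw}=\det(w)\chi_y\quad(w\in\overline W),\qquad\chi_x\chi_y=\sum_zm^x_z\,\chi_{zy},$$
and hence (1.1). In the subring spanned by the $\chi_y$ with $y\in W$, the elements $\chi_{yw}-\det(w)\chi_y$, $w\in W^{[p]}$, therefore span an ideal. The quotient has a basis labelled by $\mathcal W_p$, with structure constants (1.2).

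For $n=3,4$ and $\gamma^n=1$ we recover the characters of [8], [10]. Those are polynomials in the $T_k$ and satisfy (1.1), whose case $y=1$ is the condition $\chi_xe=xe$.

The anti-automorphism $w\mapsto(w^*)^{-1}$ sends $c_S$ to $c_{n+1-S}$, so it fixes $\hat{\mathfrak W}$ pointwise. Hence the adjoint of $\chi_z$ is $(\chi_z)^*$, which sends $e$ to $z^*e$. For $x,y,z\in W$ put
$$N(x,y,z)=\langle\chi_x\chi_y\chi_ze,e\rangle=\langle\chi_xye,z^*e\rangle.$$
Then (1.2) takes the same form as (2.2):
$${}^{(p)}N^{z^*}_{x,y}=\sum_{\beta\in Q}N(x,y,zt_{p\beta}). \tag{3.3}$$

**Proposition 3.3.** *The dimension $D_y=\sum_zm^y_z$ equals $(y\Delta)(0)$ for $u=1$, and part (iv) of the Theorem gives the correct limit.*

*Proof:* For $u=1$, Lemma 3.1 assigns to $T_k$ the value $\binom nk$, which is its number of terms. Since $y\Delta=\chi_y\Delta$, the first claim follows.

Put $Y_i=\sum_{j\ne i}(1-\sigma_{ij})/(\xi_i-\xi_j)$, where $\sigma_{ij}$ exchanges $\xi_i$ and $\xi_j$. The $i$-th basic translation acts as $1+Y_i$, plus terms lowering the degree by at least two. For $i=n$ this follows by expanding $w_{n-1}\cdots w_1\gamma$, and for the other $i$ by conjugation with $\gamma$.

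Let $b=\binom n2$ and $v=\prod_{i<j}(\xi_i-\xi_j)$. It follows that the $Y_i$ commute, and that $D_{t_{-\nu}}$ is a polynomial in $\nu$ of degree at most $b$, with top part $(\sum_i\nu_iY_i)^bv/b!$. This part is antisymmetric in $\nu$. It therefore equals $c\,v(\nu)$, where $v(Y)v=c\,v(\partial)v$. Opdam's formula [22] for the Dunkl operators $\partial_i+\kappa Y_i$ is
$$v(\partial+\kappa Y)\,v=n!\prod_{d=2}^n\prod_{i=1}^{d-1}(i+\kappa d).$$
Its highest and lowest coefficients in $\kappa$ give $c=\prod_d d^{d-1}/(d-1)!$. By Weyl's formula for the dimension $\bar D_{\iota(y)}$, for $y=t_{-a\mu}$ we get
$$D_y/\bar D_{\iota(y)}\longrightarrow\prod_{d=2}^n(d/n)^{d-1}.$$

The map $\iota$ identifies $W$ with the union of $n!$ of the $n^{n-1}$ cosets of $nQ$ in $Q$. The weights of the module with highest weight $\iota(y)$ become equidistributed among these cosets, since its character at a fixed noncentral element is $O(a^{b-1})$. Thus $\sum_z\bar m^{\iota(y)}_{\iota(z)}\sim n!\,n^{1-n}\bar D_{\iota(y)}$, which gives the limit. □

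## 4. Structure constants as Euler characteristics

We work over $\mathbb C$ and fix three points $q_1,q_2,q_3\in\mathbb P^1$. A *flagged bundle* is a vector bundle $E$ of rank $n$ with a full flag in its fibre at each $q_r$. Near $q_r$, with local coordinate $s$, the flag is a decreasing chain of lattices $E_i$, $i\in\mathbb Z$, with $E_1=E$ and $E_{i+n}=sE_i$.

Flagged bundles form a smooth stack $\mathcal B$ of dimension $3\binom n2-n^2$. Its components $\mathcal B^d$ are labelled by the degree, and each is exhausted by open substacks which are quotients of smooth quasi-projective varieties. Functions, sheaves and cycles are understood through smooth charts, and locally finite sums are allowed.

Fix one of the three points. Forgetting the $E_i$ with $i\equiv j+1\pmod n$ defines a $\mathbb P^1$-bundle $\pi_j$ with fibre $\mathbb P(E_j/E_{j+2})$. For a constructible function $\varphi$ put
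$$w_j\varphi=\varphi-\pi_j^*\pi_{j*}\varphi,\qquad(\gamma\varphi)(E_\bullet)=\varphi(E_{\bullet+1}), \tag{4.1}$$
where $\pi_{j*}$ integrates with respect to the Euler characteristic. Up to the sign $\det$, this is the usual action of the Hecke algebra at parameter $1$. So the three points give three commuting actions of $\hat W$.

Let $\varphi_o$ be the characteristic function of the locus where $E$ is trivial. It is skew under each copy of $\overline W$. Put $\varphi_{x,y,z}=(x,y,z)\varphi_o$.

A bundle with only one flag splits into line bundles compatibly with its chain. It is classified by a word $\lambda$, where $-\lambda_i$ is the degree of the summand of $E_i$ which jumps at step $i$. If $\lambda_j=\lambda_{j+1}$, the whole fibre of $\pi_j$ through it has type $\lambda$. If $\lambda_j<\lambda_{j+1}$, the fibre consists of an affine line of type $\lambda$ and one point of type $w_j\lambda$. Hence the characteristic functions of the types satisfy
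$$w\,1_\lambda=\det(w)\,1_{w\lambda},\qquad 1_o=\varphi_o. \tag{4.2}$$

**Proposition 4.1.** *For $x,y,z\in W$ the generic value of $\varphi_{x,y,z}$ on $\mathcal B^0$ is $N(x,y,z)$.*

*Proof:* We use the Segre–MacPherson class $\mathbf s(\varphi)$ in the completed rational cohomology of $\mathcal B$, see [21]. Its component of degree zero is the generic value of $\varphi$. It commutes with smooth pull-back. For a smooth projective map $\pi$ it satisfies $\mathbf s(\pi_*\varphi)=\pi_*(c(T_\pi)\mathbf s(\varphi))$.

Let $\xi_i=c_1(E_i/E_{i+1})$ at the chosen point. Let $\mathcal A$ be the polynomial ring in the three sets of such classes, with their symmetric functions identified. By [2] and the projective bundle formula,
$$H^*(\mathcal B^d,\mathbb Q)=\mathcal A[f_1,\dots,f_{n-1}],\qquad f_k=k!\,\mathrm{ch}_k\,R\Gamma(E).$$
For $1\le j<n$ we have $c(T_{\pi_j})=1+\xi_j-\xi_{j+1}$, and $\pi_j^*\pi_{j*}=(1-\sigma_j)/(\xi_j-\xi_{j+1})$ in cohomology. So $\mathbf s$ turns $w_j$ into minus the operator $w_j$ of (3.1).

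Pull-back under the shift of the chain permutes the $\xi_i$ cyclically and sends $f_k$ to $f_k-\xi_1^k$. So $\gamma$ acts as in (3.1), where $u(\zeta)$ is the $\mathcal A$-linear operator which raises $d$ by one and substitutes $f_k-\zeta^k$ for $f_k$. The coefficients of $u$ commute with each other, and $u$ does not depend on the chosen point.

Apply Lemma 3.1, taking for $U$ the completed cohomology of the stack with the chosen flag forgotten. The space $U[[\xi]]$ maps onto the completed cohomology of $\mathcal B$ compatibly with these operators. We find that the generic value of $T_k\varphi$ is the same at whichever point $T_k$ acts.

Hence $\varphi_{x,y,z}=(\chi_x,\chi_y,\chi_z)\varphi_o$ has the same generic value as $(1,1,\chi_x\chi_y\chi_z)\varphi_o$. By (4.2) this value is $\langle\chi_x\chi_y\chi_ze,e\rangle$. □

## 5. Quantisation at level k + n = n/p

Fix an integer $p\ge2$. For a line bundle $\mathcal L$, an *$\mathcal L$-twisted complex* is a constructible complex on the gerbe of $p$-th roots of $\mathcal L$ on which $\mu_p$ acts by its standard character. Locally it is an ordinary complex. Its *Euler function* records the Euler characteristics of its stalks. We shift the perverse $t$-structure so that the constant sheaf on the ambient smooth stack is perverse.

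**Lemma 5.1.** *Let $\mathcal L$ have degree $d$ on the fibres of $\pi=\pi_j$, with $p\nmid d$. There is a functor $\mathcal R_j$ from $\mathcal L$-twisted to $\mathcal L\otimes\omega_\pi^{d}$-twisted complexes which preserves perversity and acts on Euler functions as $w_j$. It commutes with middle extension from locally closed substacks which are unions of fibres of $\pi$.*

*Proof:* Let $a,b$ be the projections of the fibre square of $\pi$, and let $\delta$ be its diagonal. Then $a^*\mathcal L\cong b^*(\mathcal L\otimes\omega_\pi^d)(d\delta)$. Restricting $a$ and $b$ to the complement of $\delta$, define $\mathcal R_j=b_!a^*[1]$. Its action on Euler functions is (4.1).

Near $\delta$, the complex $a^*\mathcal P$ with its new twisting is the external product of $\mathcal P$ and a local system on a punctured disc with monodromy $e^{\pm2\pi id/p}\ne1$. Its $!$ and $*$ extensions across $\delta$ therefore agree, and $\mathcal R_j=b_*a^*[1]$ as well. The restricted map $b$ is affine, so Artin's vanishing theorem [5] makes $\mathcal R_j$ $t$-exact. By base change, the two descriptions show that it commutes with $!$ and with $*$ extension from unions of fibres. Being exact, it commutes with middle extension. □

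**Proposition 5.2.** *For $x,y,z\in\mathcal W_p$ the locally finite sum $\sum_{\beta\in Q}\varphi_{x,y,zt_{p\beta}}$ is the Euler function of a twisted perverse sheaf on $\mathcal B^0$.*

*Proof:* The line bundle $\mathcal L=\det R\Gamma(E(-1))$ is canonically trivial where $E$ is trivial. Let $\mathcal P$ be the $\mathcal L$-twisted middle extension of the constant sheaf from this locus, and let $\psi$ be its Euler function. Both are pulled back from the stack of bundles without flags.

On the fibres of $\pi_j$ the degree of $\mathcal L$ is $o_j-o_{j+1}$. The degrees of the $\omega_{\pi_j}$ are minus the entries of the affine Cartan matrix, and they vanish on fibres belonging to the other points. So if a twisting has degrees $\lambda_i-\lambda_{i+1}$ for a word $\lambda$, then $\mathcal R_j$ replaces $\lambda$ by $w_j\lambda$. By Lemmas 2.1 and 5.1, $(x,y,z)\psi$ is the Euler function of a twisted perverse sheaf. In view of (4.2) it remains to prove, on the stack with one flag, that
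$$\psi=\sum_{\beta\in Q}1_{t_{p\beta}o}. \tag{5.1}$$

At $E=\bigoplus\mathcal O(d_i)$ the diagonal torus acts on $\mathcal L$ by the character $(d_1,\dots,d_n)$. The classifying stack of a torus carries a nonzero twisted local system only if the twisting character is divisible by $p$. So $\psi$ vanishes outside the types listed in (5.1).

These types form one $W^{[p]}$-orbit. The function $\psi$ equals $1$ at $o$ and is skew under $\overline W$. By (4.2) it now suffices to show that $w_{[p]}\psi=-\psi$.

We claim that transforming $\mathcal P$ along the steps leading to $g\in\mathcal W_p$ gives the middle extension of a twisted local system of rank one on the stratum $go$. Consider one step, from $\lambda$ to $w_j\lambda$. The union of these two strata is a union of fibres of $\pi_j$, and the first stratum is open in it. A twisted local system on the first stratum has nontrivial monodromy around the second, since $p\nmid\lambda_j-\lambda_{j+1}$. Its middle extension to the union therefore has Euler function $\pm1_\lambda$. The transform is perverse with Euler function $\mp1_{w_j\lambda}$, so it is a shifted local system of rank one on the closed stratum. The last assertion of Lemma 5.1 proves the claim.

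Choose $g\in\mathcal W_p$ to be $\gamma^{1-p}$ times the element taking $1,\dots,n$ to $1,\dots,n-1,np$. For $j=g(n)$ and $\lambda=go$ we have
$$w_jg=gw_{[p]},\qquad\lambda_{j+1}-\lambda_j=p.$$
Up to a $p$-th power, the twisting line bundle is now a pull-back under $\pi_j$. The stratum $\lambda$ is an affine line bundle over its image, so its local system is a pull-back. The same then holds for its middle extension. Hence $w_jg\psi=-g\psi$, that is, $w_{[p]}\psi=-\psi$. □

## 6. Characteristic cycles and connections

We use the following standard facts [11], [13].

- The characteristic cycle $CC$ identifies constructible functions with conic Lagrangian cycles and commutes with smooth pull-back. We normalise it so that $CC(1)$ is the zero section.
- The multiplicity of the zero section in $CC(\varphi)$ is the generic value of $\varphi$.
- The Euler function of a perverse sheaf has an effective cycle. This is a local statement, so it holds for twisted sheaves.
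- For $\pi=\pi_j$ and $\Lambda=CC(\varphi)$,
$$CC(w_j\varphi)=\Lambda+\pi^*\pi_*\Lambda. \tag{6.1}$$
Here $\pi_*\Lambda$ is obtained by intersecting with the divisor of covectors vanishing on the fibres of $\pi$, and pushing forward. The image of the set-theoretic intersection is isotropic.

Let $\omega=\Omega(q_1+q_2+q_3)$. Let $\mathcal M$ be the stack of triples $(\hbar,E,\nabla)$, where $\hbar\in\mathbb A^1$, $E\in\mathcal B^0$, and $\nabla:E\to E\otimes\omega$ preserves the chains and satisfies $\nabla(fv)=f\nabla v+\hbar\,v\,df$. We say that $\nabla$ has *exponent* $\lambda$ at $q_r$ if $\nabla_{s\partial_s}$ acts on each $E_i/E_{i+1}$ by $\hbar\lambda_i$. For any three fixed exponents, the fibre at $\hbar=0$ is $T^*\mathcal B^0$, by Serre duality.

Let $\mathbf x=(x_1,x_2,x_3)\in\mathcal W^3$, and let $H$ be an $n$-dimensional space with three full flags. Modify $H\otimes\mathcal O$ at each $q_r$ as follows. Write the $r$-th flag as $H_a=\langle h_a,\dots,h_n\rangle$, and let $E_i$ be spanned by the $s^kh_a$ with $x_r(a)+nk\ge i$. This does not depend on the basis, since $x_r(a)$ increases with $a$. The resulting bundle has degree zero, and the trivial connection has exponents $x_ro$.

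This construction identifies the stack of triply flagged spaces with a closed substack $L_{\mathbf x}$ of $\mathcal M|_{\hbar=1}$, of dimension $\dim\mathcal B$. Indeed $L_{1,1,1}$ is the locus of connections without poles. A step of Lemma 2.1, applied with $p$ large, replaces $E_{j+1}/E_{j+2}$ by the other eigenline in $E_j/E_{j+2}$. This is an isomorphism between the stacks of connections with the two exponents, and it carries one $L$ to the next.

Let $\overline L_{\mathbf x}$ be the closure in $\mathcal M$ of the family $(\hbar,E,\hbar\nabla)$ with $\hbar\ne0$ and $(E,\nabla)\in L_{\mathbf x}$. Let $\Lambda_{\mathbf x}$ be the divisor of $\hbar$ on it.

**Proposition 6.1.** $\Lambda_{\mathbf x}=CC(\varphi_{\mathbf x})$.

*Proof:* We first show that if $\Lambda_{\mathbf x}$ is Lagrangian, then one step $\mathbf x\mapsto\mathbf x'$ transforms it by (6.1). Work on a smooth chart of the base of $\pi_j$. Put $V=E_j/E_{j+2}$ and $l=E_{j+1}/E_{j+2}$. The operator $B=\nabla_{s\partial_s}-\hbar\lambda_j$ maps $V$ into $l$.

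Over $\overline L_{\mathbf x}$ consider the $\mathbb P^1$-bundle of second lines $l'\subset V$, with the section $B|_{l'}$ of $\mathrm{Hom}(l',l)$. For $\hbar\ne0$ its zero scheme is the graph of the isomorphism just described. At $\hbar=0$ it is the product of the maps $l'\to V/l$ and $B:V/l\to l$. The first factor vanishes on the diagonal $l'=l$. The second is the restriction of the covector to the fibre of $\pi_j$.

Intersect with this section and with $\hbar=0$ in the two possible orders [6, §2.4], and push forward by forgetting $l$. This gives
$$\Lambda_{\mathbf x'}=\Lambda_{\mathbf x}+\pi^*\pi_*\Lambda_{\mathbf x}$$
in the Chow group of an isotropic subset. That subset has dimension at most $\dim\Lambda_{\mathbf x}$, so this is an equality of cycles.

The cycle $\Lambda_{1,1,1}$ is pulled back from the stack of bundles without flags. That stack has locally finitely many points, so its cotangent stack is the union of their conormal bundles. Hence $\Lambda_{1,1,1}=CC(\varphi')$ for some function $\varphi'$ of the splitting type. By induction $\Lambda_{\mathbf x}=CC(\mathbf x\varphi')$.

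By (4.2) the multiplicity of the zero section in $\Lambda_{1,1,z}$ is $\det(z)\varphi'(z^{-1}o)$. For $z=1$ it equals $1$. For $z\ne1$ it equals $0$, because $L_{1,1,z}$ lies over the nondense stratum $zo$. The words $z^{-1}o$, $z\in\mathcal W$, represent all splitting types of degree zero. Therefore $\varphi'=\varphi_o$. □

## 7. Comparison with the integrable fusion rules

Let $G$ be the trivial bundle with any three fixed flags. Homomorphisms of flagged bundles are required to respect the chains. The complex $K=R\Gamma\,\mathcal Hom(E,G)$ on $\mathcal M$ is perfect, of amplitude $[0,1]$ and of rank $-\dim\mathcal B$.

Let $f:\mathcal Z\to\mathcal M$ classify the homomorphisms $\phi:E\to G$ whose kernel contains no nonzero $\nabla$-invariant subsheaf. Identify $\omega$ with $\mathcal O(q_1)$, so that $G\otimes\omega^k$ carries the trivial connection $d$. Define $\mathcal O$-linear maps $\phi_k:E\to G\otimes\omega^k$ by
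$$\phi_0=\phi,\qquad\phi_{k+1}=\phi_k\nabla-\hbar\,d\,\phi_k.$$
The ranks of the kernels of $(\phi_0,\dots,\phi_k)$ decrease strictly until the kernel is $\nabla$-invariant. So our condition says that $(\phi_0,\dots,\phi_{n-1})$ is injective, and it is open. We obtain an embedding
$$(\phi_0,\dots,\phi_n):\ E\hookrightarrow J=\bigoplus_{k=0}^nG\otimes\omega^k. \tag{7.1}$$
Together with $\hbar$, the subsheaf (7.1) determines $\nabla$ and $\phi$. Thus $\mathcal Z$ admits a monomorphism of finite type to the product of $\mathbb A^1$ and a flag bundle over a Quot scheme. It is therefore a quasi-projective scheme, lying over a part of $\mathcal M$ of finite type.

Call a closed substack of $T^*\mathcal B^0$ *nilpotent* if $\nabla$ is nilpotent at all its points.

**Lemma 7.1.** *The support of $\Lambda_{\mathbf x}$ is nilpotent. If $\Lambda$ is nilpotent, then $f^{-1}(\Lambda)$ is proper. The scheme $f^{-1}(\overline L_{\mathbf x})$ is proper over $\mathbb A^1$.*

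*Proof:* Let $A\supset\mathbb C$ be a discrete valuation ring with uniformiser $\varpi$. Let $O$ be the local ring of $\mathbb P^1_A$ at the generic point of the special fibre. Take a point of $\Lambda$ or of $\overline L_{\mathbf x}$ over the fraction field of $A$, with $\hbar\in A$. Put $D=\nabla_{\partial_s}$ for an affine coordinate $s$.

If $\hbar\ne0$, a horizontal basis spans an $O$-lattice $\Gamma$ of rational sections of $E$, with $D\Gamma\subset\hbar\Gamma$. Any two lattices are commensurable. So if $\varpi$ divides $\hbar$, then $D$ is nilpotent modulo $\varpi$ on every $D$-stable lattice. This proves the first assertion. If $\hbar=0$, then $D$ is nilpotent, and a $D$-stable lattice $\Gamma$ again exists.

Given also $\phi$, put
$$\Gamma'=\{v\mid\phi(D^kv)\in G\otimes O\ \text{ for all }k\ge0\}.$$
This is a $D$-stable $O$-module. It contains a nonzero multiple of $\Gamma$, and it is finitely generated by (7.1). So it is a lattice.

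As in [17], $\Gamma'$ extends $E$ and the members of its chains to reflexive, hence locally free, sheaves on $\mathbb P^1_A$. The quotients $E_i/E_{i+1}$ have no $A$-torsion. The maps $\nabla$ and $\phi$ extend, since they are regular in codimension one.

If all $\phi(D^kv)$ are divisible by $\varpi$, then $v\in\varpi\Gamma'$. So the special fibre satisfies the condition defining $\mathcal Z$. It lies over $\Lambda$, respectively $\overline L_{\mathbf x}$, since these are closed. This verifies the valuative criterion. □

The scheme $\mathcal Z$ is open in the space of sections of $K$. Hence $K$ is a perfect obstruction theory for $f$ and defines a virtual pull-back $f^!$, see [3], [19]. We use three of its properties.

- It lowers dimension by $\dim\mathcal B$ and commutes with intersection with Cartier divisors.
- For an integral substack $\Lambda$ and any presentation $K\simeq[K_0\to K_1]$ by vector bundles on $f^{-1}(\Lambda)$, the class $f^![\Lambda]$ is the intersection of an effective cone in $K_1$ with the zero section.
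- If the presentation is defined on $\Lambda$ itself, this class is the localised top Chern class of the tautological section of $K_1$ on the total space of $K_0$, restricted to $f^{-1}(\Lambda)$.

For an integral nilpotent $\Lambda$ of dimension $\dim\mathcal B$, put $I(\Lambda)=\deg f^![\Lambda]$. This is defined by Lemma 7.1. It extends linearly to locally finite sums, since $\mathcal Z$ is of finite type.

**Lemma 7.2.** *One has $I(\Lambda)\ge0$ for every such $\Lambda$, and $I=1$ on the zero section.*

*Proof:* By (7.1) the restriction $\mathcal Hom(J,G)\to\mathcal Hom(E,G)$ is generically surjective on $\mathbb P^1$. It is therefore surjective on $H^1$. Let $K_1$ be the trivial bundle on $\mathcal Z$ with fibre $X=H^1(\mathcal Hom(J,G))$. Restriction gives a morphism $K_1[-1]\to K$ which is surjective on $H^1$ at every point. Its cone is a vector bundle $K_0$, and $K\simeq[K_0\to K_1]$.

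In this presentation the effective cone lies in $f^{-1}(\Lambda)\times X$ and has pure dimension $\dim X$. So $I(\Lambda)$ is the degree of its proper projection to $X$, which is nonnegative.

On the zero section $\nabla=0$, so $\phi$ is injective. As $E$ and $G$ have the same degree, $\phi$ is an isomorphism of flagged bundles. Thus $f^{-1}(\Lambda)$ is one reduced point. It has the expected dimension and $\Lambda$ is smooth, so $I=1$. □

**Proposition 7.3.** *For $x_1,x_2,x_3\in W$,*
$$I\big(CC(\varphi_{x_1,x_2,x_3})\big)=\bar N\big(\iota(x_1),\iota(x_2),\iota(x_3)\big).$$

*Proof:* By (2.1) both sides are skew under the right action of $\overline W$ on each argument, so we may assume $\mathbf x\in\mathcal W^3$. The class $f^![\overline L_{\mathbf x}]$ is a one-cycle on a scheme proper over $\mathbb A^1$. Its fibres at $\hbar=0$ and $\hbar=1$ therefore have the same degree. By Proposition 6.1 the left side equals $\deg f^![L_{\mathbf x}]$.

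Take an integer $c$ large, and put
$$G'=G(cq_1+cq_2+cq_3),\qquad\mathbb V=H^0(G'),\qquad\dim\mathbb V=n+3cn.$$
The sections lying in $G_i$ near $q_r$ form a subspace $\mathbb V^r_i$. These subspaces make up a full flag, in which $\mathbb V^r_i$ has codimension $i-1+cn$.

On $L_{\mathbf x}$, a homomorphism $E\to G$ is a linear map $H\to\mathbb V$ which, for each $r$, sends the member $H_a$ of the $r$-th flag into $\mathbb V^r_{x_r(a)}$. Let $C_r$ be the quotient of $\mathrm{Hom}(H,\mathbb V)$ by the maps satisfying the $r$-th condition. The exact sequence
$$0\to\mathcal Hom(E,G)\to H^*\otimes G'\to C_1\oplus C_2\oplus C_3\to0,$$
with $C_r$ supported at $q_r$, gives $K\simeq[\mathrm{Hom}(H,\mathbb V)\to\bigoplus_rC_r]$.

Invariant subsheaves of $E$ are generically spanned by subspaces of $H$. So the condition defining $\mathcal Z$ says that $H\to\mathbb V$ is injective. The corresponding open part of the total space of $\mathrm{Hom}(H,\mathbb V)$ is the fibre product of three flag bundles over $\mathrm{Gr}(n,\mathbb V)$. Our degree is the integral of $\prod_rc_{\rm top}(C_r)$ over it.

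On the $r$-th flag bundle, the zero scheme of the section of $C_r$ is the usual resolution of the Schubert variety
$$\{H\mid\dim(H\cap\mathbb V^r_{x_r(a)})\ge n+1-a\ \text{ for all }a\},$$
see [6, ch. 14]. Its partition is $(x_r(n)-n+cn,\dots,x_r(1)-1+cn)$, which is $\iota(x_r)^*$ as a weight of $sl(n)$. Each of the three partitions has size $cn^2$, and $\dim\mathrm{Gr}(n,\mathbb V)=3cn^2$. So the integral is a triple intersection number of Schubert classes. By the Littlewood–Richardson rule it equals $\bar N(\iota(x_1)^*,\iota(x_2)^*,\iota(x_3)^*)$, and conjugating all three weights does not change this number. □

*Proof of the Theorem:* Let $x,y,z\in\mathcal W_p$ and put
$$\Lambda=\sum_{\beta\in Q}CC(\varphi_{x,y,zt_{p\beta}}).$$
By Proposition 5.2 this cycle is effective. By Proposition 6.1 and Lemma 7.1 its components are nilpotent. By Proposition 4.1 and (3.3), the zero section has multiplicity ${}^{(p)}N^{z^*}_{x,y}$ in it. By Proposition 7.3, (2.1) and (2.2), $I(\Lambda)={}^{(np)}\bar N^{\iota(z^*)}_{\iota(x)\,\iota(y)}$.

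Let $\Lambda_\alpha$ be the other components, with multiplicities $a_\alpha>0$. Lemma 7.2 gives
$${}^{(np)}\bar N^{\iota(z^*)}_{\iota(x)\,\iota(y)}={}^{(p)}N^{z^*}_{x,y}+\sum_\alpha a_\alpha\,I(\Lambda_\alpha),$$
where every term is nonnegative. Since $\mathcal W_p^*=\mathcal W_p$, this proves (iii).

For fixed labels and large $p$, only $\beta=0$ contributes to (2.2) and (3.3). This gives (ii).

Now let $x\in\mathcal W$ and $z\in W$. Take $y=t_{-\nu}$ with $\nu\in Q$ dominant and far from the walls. Then $y,zy\in\mathcal W$, and only $w=1$ contributes to (1.1) and to the ordinary Weyl–Steinberg formula. By (2.1),
$$N^{zy}_{x,y}=m^x_z,\qquad\bar N^{\iota(zy)}_{\iota(x)\,\iota(y)}=\bar m^{\iota(x)}_{\iota(z)}. \tag{7.2}$$
So (ii) implies (i).

The limit in (iv) was found in Proposition 3.3. For $n\ge4$ it is less than $1$, so the upper bound in (i) is sometimes strict. By (7.2) the same holds in (ii), and hence in (iii) for all large $p$. □

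*Remark.* The upper bounds are attained for every $n$. For example, $\chi_{w_0}=n-1+w_0+\dots+w_{n-1}$ has exactly the multiplicities prescribed by the adjoint representation. The ratio in (iv) equals $1$ for $n=2,3$, in agreement with [8]. It equals $3/4$ for $n=4$ and $48/125$ for $n=5$.

## References

[1] Aluffi, P., Mihalcea, L.C.: Chern–Schwartz–MacPherson classes for Schubert cells in flag manifolds. Compos. Math. **152**, 2603–2625 (2016)

[2] Atiyah, M.F., Bott, R.: The Yang–Mills equations over Riemann surfaces. Phil. Trans. R. Soc. London **A308**, 523–615 (1983)

[3] Behrend, K., Fantechi, B.: The intrinsic normal cone. Invent. Math. **128**, 45–88 (1997)

[4] Beilinson, A., Bernstein, J.: A generalization of Casselman's submodule theorem. Progr. Math. **40**, 35–52 (1983)

[5] Beilinson, A., Bernstein, J., Deligne, P.: Faisceaux pervers. Astérisque **100** (1982)

[6] Fulton, W.: *Intersection Theory*, second edition. Springer, 1998

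[7] Furlan, P., Ganchev, A.Ch., Petkova, V.B.: Fusion rules for admissible representations of affine algebras: the case of $A_2^{(1)}$. Nucl. Phys. **B518**, 645–668 (1998)

[8] Furlan, P., Ganchev, A.Ch., Petkova, V.B.: An extension of the character ring of sl(3) and its quantisation. Comm. Math. Phys. **202**, 701–733 (1999), math/9807106

[9] Furlan, P., Petkova, V.B.: Fusion rings related to affine Weyl groups. hep-th/0007219

[10] Furlan, P., Petkova, V.B.: Characters of $\widehat{sl}(4)_k$ fusion algebra at non-rational level. hep-th/0110017

[11] Ginzburg, V.: Characteristic varieties and vanishing cycles. Invent. Math. **84**, 327–402 (1986)

[12] Hoshi, Y., Wakabayashi, Y.: An upper bound on the generic degree of the generalized Verschiebung for rank two stable bundles. arXiv:2201.11262

[13] Kashiwara, M., Schapira, P.: *Sheaves on Manifolds*, chapters IX and X. Springer, 1990

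[14] Kashiwara, M., Tanisaki, T.: The characteristic cycles of holonomic systems on a flag manifold. Invent. Math. **77**, 185–198 (1984)

[15] Kashiwara, M., Tanisaki, T.: Kazhdan–Lusztig conjecture for symmetrizable Kac–Moody Lie algebras III. Asian J. Math. **2**, 779–832 (1998)

[16] Lam, T.: Schubert polynomials for the affine Grassmannian. J. Amer. Math. Soc. **21**, 259–281 (2008)

[17] Langton, S.G.: Valuative criteria for families of vector bundles on algebraic varieties. Ann. Math. **101**, 88–110 (1975)

[18] Lusztig, G., Yun, Z.: Endoscopy for Hecke categories, character sheaves and representations. Forum Math. Pi **8**, e12 (2020)

[19] Manolache, C.: Virtual pull-backs. J. Algebraic Geom. **21**, 201–245 (2012)

[20] Mukhin, E., Tarasov, V., Varchenko, A.: Bethe subalgebras of the group algebra of the symmetric group. Transform. Groups **18**, 767–801 (2013)

[21] Ohmoto, T.: Equivariant Chern classes of singular algebraic varieties with group actions. Math. Proc. Cambridge Philos. Soc. **140**, 115–134 (2006)

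[22] Opdam, E.M.: Some applications of hypergeometric shift operators. Invent. Math. **98**, 1–18 (1989)

[23] Walton, M.: Fusion rules in Wess–Zumino–Witten models. Nucl. Phys. **B340**, 777–790 (1990)
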